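\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\cod}{codim}

\theoremstyle{plain}
\newtheorem*{teo*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}

\title[The non-Lefschetz locus of conics: an elementary proof]{An elementary proof that the non-Lefschetz locus of conics has the expected codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13E10, 13C40 (primary); 13D02, 14M10, 14M12 (secondary)}
\keywords{Lefschetz properties, Non-Lefschetz locus, Complete intersections, Determinantal schemes}

\begin{document}

\begin{abstract}
The \emph{non-Lefschetz locus of conics} of a graded Artinian quotient $A$ of $\kk[x_1,x_2,x_3]$ is the subscheme of $\PP^5$ parametrizing the quadratic forms $C$ for which some map $\times C:[A]_i\to[A]_{i+2}$ is neither injective nor surjective. Marangone proved that, in characteristic zero, this scheme has the expected codimension and degree when $A$ is a general complete intersection.

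We give a short proof of this theorem, valid in every characteristic. It is based on an observation about polynomials in one variable and a dimension count. It uses no vector bundles, no points in uniform position, and no families of Gorenstein algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A form is a \emph{Lefschetz element} of a graded Artinian algebra $A$ if multiplication by it has maximal rank in all degrees. The \emph{Weak Lefschetz Property (WLP)} asks for a Lefschetz element of degree one. In characteristic zero it holds for monomial complete intersections, by a theorem of Stanley \cite{Stanley}, and for all complete intersections of height $3$, by a theorem of Harima--Migliore--Nagel--Watanabe \cite{HMNW}.

Boij--Migliore--Mir\'o-Roig--Nagel \cite{BMMN} asked how large the set of non-Lefschetz linear forms is. They gave it a determinantal scheme structure and showed that its codimension is the expected one for general complete intersections of height $3$ and $4$. Marangone \cite{Mar} introduced the corresponding scheme $\C_A$ for forms of degree two, and proved the following result in characteristic zero \cite[Theorem 6.1]{Mar}.

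\begin{teo*}[\ref{main}]
If $A$ is a general Artinian complete intersection of height $3$, then $\C_A\subset\PP^5$ has the expected codimension, which is $1$, $2$ or $3$, and the expected degree.
\end{teo*}

The only earlier proof we know is the one in \cite{Mar}. For the cases of codimension $1$, it studies the syzygy bundle of $A$ through the work of Failla--Flores--Peterson \cite{FFP}, which rests on the Grauert--M\"ulich Theorem, and through Hulek's jumping lines of the second kind \cite{Hulek}. For the cases of codimension $2$ and $3$, it chooses points in uniform position with a prescribed Hilbert function \cite{MR} and passes to an Artinian Gorenstein quotient of their coordinate ring \cite{Boij}. It then returns to complete intersections by Diesel's irreducibility theorem \cite{Diesel}.

We replace all of these tools by one principle, used twice: a closed cone that meets a $c$-dimensional linear space only at the origin has codimension at least $c$. The first linear space consists of triples of polynomials $(q,t^aq,t^bq)$ in one variable $t$. It bounds the set of lines, or of smooth conics, for which multiplication fails to be injective in a given degree. The second consists of conics $\ell\ell'$ with a fixed factor $\ell$, and it reduces the cases of codimension $2$ and $3$ to the bound for lines. Apart from basic facts on dimension and on complete intersections, we quote only the classical theorem on maximal minors from which the expected values come. The characteristic plays no role.

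The paper has three further sections. In \textbf{\S 2} we recall the definition of $\C_A$ and check that a single matrix defines it. In \textbf{\S 3} we prove the bound for lines and smooth conics. In \textbf{\S 4} we deduce the theorem.

\section{The non-Lefschetz locus and the middle degree}

Throughout, $R=\kk[x_1,x_2,x_3]$, where $\kk$ is algebraically closed of arbitrary characteristic. Fix integers $2\le d_1\le d_2\le d_3$ and put
$$e=d_1+d_2+d_3-3,\qquad m=\lfloor e/2\rfloor\ge1 .$$
The regular sequences $f=(f_1,f_2,f_3)$ form a dense open subset $U$ of $[R]_{d_1}\oplus[R]_{d_2}\oplus[R]_{d_3}$. For $f\in U$ we call $A=R/(f_1,f_2,f_3)$ a complete intersection of \emph{type} $(d_1,d_2,d_3)$. A statement holds for \emph{general} $A$ if it holds on a non-empty open subset of $U$. By convention, the empty set satisfies every lower bound on codimension.

The algebra $A$ is Gorenstein of socle degree $e$, so the multiplication pairings $[A]_i\times[A]_{e-i}\to[A]_e\cong\kk$ are perfect. The numbers $h_i=\dim[A]_i$ depend only on the type and satisfy $h_i=h_{e-i}$. The Koszul relations generate the syzygies of $f$ and have degree at least $d_1+d_2$, so
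\begin{equation}\label{hilb}
h_j=\dim[R]_j-\sum_{i=1}^3\dim[R]_{j-d_i}\qquad\text{for } j<d_1+d_2 .
\end{equation}

\begin{df}[\cite{Mar}]
For $0\le i\le e-2$, let $B_i$ be the $h_{i+2}\times h_i$ matrix of $\times C:[A]_i\to[A]_{i+2}$, with its entries regarded as linear forms in the six coefficients of $C\in[R]_2$. Let $I(\C_{A,i})$ be its ideal of maximal minors, which is independent of the choice of bases. The \emph{non-Lefschetz locus of conics} is the subscheme $\C_A$ of $\PP([R]_2)=\PP^5$ with ideal $I(\C_A)=\bigcap_i I(\C_{A,i})$.
\end{df}

The expected codimension and degree are those in the following classical statement.

\begin{teo}[{\cite{EN}, \cite[Theorem 14.4]{Fulton}}]\label{minors}
Let $B$ be a $p\times q$ matrix of linear forms on $\PP^n$, with $p\ge q\ge1$ and $c=p-q+1\le n$. The scheme defined by the maximal minors of $B$ is non-empty and has codimension at most $c$. If its codimension is $c$, then its degree is $\binom{p}{q-1}$.
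\end{teo}

The next lemma is a form of \cite[Theorem 2.10]{Mar}. We include a proof, which shortens the submatrix argument used there and in \cite[\S 2]{BMMN}.

\begin{lemma}\label{middle}
Suppose that $\times\ell:[A]_{m-1}\to[A]_m$ is injective for some $\ell\in[R]_1$. Then $h_{m-1}\le h_{m+1}$ and $I(\C_A)=I(\C_{A,m-1})$.
\end{lemma}

\begin{proof}
By symmetry $h_{m+1}$ equals $h_{m-1}$ or $h_m$, which gives the inequality. In dual bases $B_{e-2-i}$ is the transpose of $B_i$. Hence it suffices to prove $I(\C_{A,m-1})\subseteq I(\C_{A,i})$ for $0\le i\le m-1$.

Since the pairings are perfect, every non-zero element of $[A]_j$ with $j\le m-1$ has a non-zero multiple in $[A]_{m-1}$, so it is not killed by $\ell$. Therefore multiplication by $g=\ell^{m-1-i}$ embeds $[A]_i$ in $[A]_{m-1}$. Extend the image of a basis of $[A]_i$ to a basis of $[A]_{m-1}$. The first $h_i$ columns of $B_{m-1}$ then form the matrix $GB_i$, where $G$ is the scalar matrix of $\times g:[A]_{i+2}\to[A]_{m+1}$. A maximal minor of $B_{m-1}$ involves all the columns. By Laplace expansion along the first $h_i$ of them, it lies in the ideal of $h_i\times h_i$ minors of $GB_i$. This ideal is contained in $I(\C_{A,i})$ by the Cauchy--Binet formula.
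\end{proof}

\section{Multiplication by lines and smooth conics}

Forms on a line or on a smooth conic can be written as polynomials in one variable, so we begin with these. Let $P_n\subset\kk[t]$ be the space of polynomials of degree at most $n$, with $P_n=0$ for $n<0$.

\begin{lemma}\label{onevar}
Let $N,n_1,n_2,n_3$ be non-negative integers and put $r_i=\dim P_{N-n_i}$. Assume that $\delta=N+1-r_1-r_2-r_3\ge0$. Let $Z$ be the set of triples $g\in P_{n_1}\oplus P_{n_2}\oplus P_{n_3}$ for which
$$\mu_g:\bigoplus_{i=1}^3P_{N-n_i}\to P_N,\qquad (b_1,b_2,b_3)\mapsto b_1g_1+b_2g_2+b_3g_3,$$
is not injective. Then $Z$ has codimension at least $\delta+1$.
\end{lemma}

\begin{proof}
The map $\mu_g$ depends linearly on $g$, so $Z$ is a closed cone, possibly empty. Consider the $(\delta+1)$-dimensional linear space
$$W=\{(q,\ t^{r_1}q,\ t^{r_1+r_2}q)\ :\ q\in P_\delta\}.$$
The $i$-th entry has degree at most $\delta+\sum_{j\ne i}r_j=N+1-r_i\le n_i$, so $W\subseteq P_{n_1}\oplus P_{n_2}\oplus P_{n_3}$. For $g\in W$ we have
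$$\mu_g(b_1,b_2,b_3)=q\cdot\big(b_1+t^{r_1}b_2+t^{r_1+r_2}b_3\big).$$
As $\deg b_i<r_i$, no power of $t$ occurs in two of the three summands. Thus $\mu_g$ is injective whenever $q\neq0$. Hence $Z\cap W\subseteq\{0\}$, and $\cod Z\ge\dim W=\delta+1$.
\end{proof}

The case $\delta=0$ is an instance of Fr\"oberg's theorem on general binary forms \cite{Froberg}. For forms of equal degree, the dimensions of all the strata with given syzygy degrees are known \cite{CSC,Iar}. We will not need these results.

We now transfer the bound to $A$. As in \cite{BMMN}, we count the complete intersections for which a fixed form fails.

\begin{prop}\label{irr}
Let $s\in\{1,2\}$ and $s\le j<d_1+d_2$, and assume that $\delta=h_j-h_{j-s}\ge0$. Let $Y\subseteq\PP([R]_s)$ be the open set of irreducible forms. For general $A$, the forms $F\in Y$ such that $\times F:[A]_{j-s}\to[A]_j$ is not injective form a closed subset of $Y$ of codimension at least $\delta+1$.
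\end{prop}

\begin{proof}
Consider the closed set
$$\Sigma=\big\{(f,F)\in U\times Y\ :\ \dim[R/(f_1,f_2,f_3,F)]_j>\delta\big\}.$$
The space $[R/(f_1,f_2,f_3,F)]_j$ is the cokernel of each of the maps
$$[A]_{j-s}\xrightarrow{\ \times F\ }[A]_j\qquad\text{and}\qquad\bigoplus_{i=1}^3[R/(F)]_{j-d_i}\xrightarrow{\ (f_1,f_2,f_3)\ }[R/(F)]_j .$$
For both maps, the dimension of the target exceeds that of the source by $\delta$. For the second map this follows from \eqref{hilb}, since $\dim[R/(F)]_n=\dim[R]_n-\dim[R]_{n-s}$. So each map fails to be injective exactly when $(f,F)\in\Sigma$.

Fix $F\in Y$. In suitable coordinates $F=x_3$ or $F=x_1x_3-x_2^2$. Substituting $(1,t,0)$, respectively $(1,t,t^2)$, for $(x_1,x_2,x_3)$ identifies $[R/(F)]_n$ with $P_{sn}$ for every $n$, compatibly with products. The second map becomes the map $\mu_g$ of Lemma \ref{onevar}, with $N=sj$, $n_i=sd_i$ and the same $\delta$. Here $g$ is the image of $f$ under the linear surjection $\bigoplus[R]_{d_i}\to\bigoplus P_{sd_i}$. By the lemma, every fiber of $\Sigma\to Y$ has codimension at least $\delta+1$ in $U$.

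It follows that $\Sigma$ has codimension at least $\delta+1$ in $U\times Y$. Therefore its fiber over a general $f\in U$ has codimension at least $\delta+1$ in $Y$. This fiber is the set in the statement.
\end{proof}

\section{General complete intersections}

\begin{teo}\label{main}
Let $A$ be a general complete intersection of type $(d_1,d_2,d_3)$. Then the scheme $\C_A\subset\PP^5$ is defined by the maximal minors of $B_{m-1}$. It has the expected codimension $c=h_{m+1}-h_{m-1}+1$ and the expected degree $\binom{h_{m+1}}{h_{m-1}-1}$. Explicitly,
$$\cod\C_A=\begin{cases}
1&\text{if } e \text{ is even or } d_3>d_1+d_2;\\
2&\text{if } d_3=d_1+d_2;\\
3&\text{if } e \text{ is odd and } d_3\le d_1+d_2-2.
\end{cases}$$
\end{teo}

\subsection{Proof of the theorem}
In each case we compute $c$ and find
\begin{itemize}
\item[(a)] a linear form that acts injectively on $[A]_{m-1}$;
\item[(b)] a $c$-dimensional subspace $\Lambda\subseteq[R]_2$ whose non-zero elements all act injectively on $[A]_{m-1}$.
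\end{itemize}
This is enough. By (a) and Lemma \ref{middle}, $\C_A$ is defined by the maximal minors of $B_{m-1}$. By (b), it is disjoint from $\PP(\Lambda)\cong\PP^{c-1}$, so $\cod\C_A\ge c$. Theorem \ref{minors} then gives equality, as well as the degree.

\medskip
\emph{Case 1: $d_3>d_1+d_2$.} This case is standard; compare \cite[\S 6.2]{Mar}. We have $2(d_1+d_2)-2\le e\le 2d_3-4$, so $d_1+d_2-2\le m-1$ and $m+1<d_3$. In degrees at most $m+1$, the algebra $A$ therefore agrees with the one-dimensional Cohen--Macaulay ring $R/(f_1,f_2)$. The Hilbert function of this ring equals $d_1d_2$ from degree $d_1+d_2-2$ on, so $c=1$. A linear non-zero-divisor $\ell$ on $R/(f_1,f_2)$ gives (a), and $\Lambda=\kk\ell^2$ gives (b).

\medskip
In the remaining cases $d_3\le d_1+d_2$. Then $e\le2(d_1+d_2)-3$, so $m+1<d_1+d_2$, and Proposition \ref{irr} is available for $j\le m+1$. By \eqref{hilb},
$$h_m-h_{m-1}=m+1-\sum_{i=1}^3\max\{m+1-d_i,0\}.$$
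If $d_3<d_1+d_2$, then $e\ge2d_3-2$. Hence all the numbers $m+1-d_i$ are non-negative, and the right side is $e+1-2m$. If $d_3=d_1+d_2$, then $e$ is odd and $m+1=d_1+d_2-1$, and the right side is $(d_1+d_2-1)-(d_2-1)-(d_1-1)$. Thus
\begin{equation}\label{diff}
h_m-h_{m-1}=\begin{cases}
1&\text{if } e \text{ is even or } d_3=d_1+d_2;\\
2&\text{if } e \text{ is odd and } d_3\le d_1+d_2-2.
\end{cases}
\end{equation}
Let $X\subseteq\PP([R]_1)=\PP^2$ be the set of linear forms that do not act injectively on $[A]_{m-1}$. Proposition \ref{irr} with $(s,j)=(1,m)$ shows that $X$ is closed and
\begin{equation}\label{lines}
\cod X\ge h_m-h_{m-1}+1 .
\end{equation}
In particular $X\ne\PP^2$, which gives (a). It remains to prove (b).

\medskip
\emph{Case 2: $d_3\le d_1+d_2$ and $e$ even.} By symmetry $h_{m+1}=h_{m-1}$, so $c=1$. Proposition \ref{irr} with $(s,j)=(2,m+1)$ provides a conic $C$ that acts injectively on $[A]_{m-1}$. Take $\Lambda=\kk C$.

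\medskip
\emph{Case 3: $d_3\le d_1+d_2$ and $e$ odd.} By symmetry $h_{m+1}=h_m$, so $c=h_m-h_{m-1}+1$. By \eqref{diff}, $c=2$ if $d_3=d_1+d_2$ and $c=3$ otherwise. By \eqref{lines}, there is a $c$-dimensional subspace $L\subseteq[R]_1$ with $\PP(L)\cap X=\emptyset$. Proposition \ref{irr} with $(s,j)=(1,m+1)$ provides a linear form $\ell$ that acts injectively on $[A]_m$. For every non-zero $\ell'\in L$, both maps in
$$[A]_{m-1}\xrightarrow{\ \times\ell'\ }[A]_m\xrightarrow{\ \times\ell\ }[A]_{m+1}$$
are injective. Take $\Lambda=\ell L$. \qed

\subsection{Note about reducible conics}
When $c=3$, Case 3 shows that $\ell\ell'$ is a Lefschetz element for \emph{every} non-zero linear form $\ell'$, even if $\ell'$ is not one. This behavior is already visible in $A=R/(x_1^2,x_2^2,x_3^2)$, whose Hilbert function is $(1,3,3,1)$. There $x_1$ is not a Lefschetz element, since $x_1^2=0$, while $x_1x_2$ is one, since it is non-zero in $A$. So the criterion for reducible conics in \cite[Remark 4.3]{Mar}, by which one non-Lefschetz factor forces the product to be non-Lefschetz, does not hold in this range. The proof of \cite[Theorem 6.1]{Mar} does not use that criterion.

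\begin{thebibliography}{BMMN18}

\bibitem[Boi99]{Boij}
M.~Boij, \emph{Gorenstein Artin algebras and points in projective space}, Bull. London Math. Soc. \textbf{31} (1999), 11--16.

\bibitem[BMMN18]{BMMN}
M.~Boij, J.~Migliore, R.~M. Mir\'o-Roig, and U.~Nagel, \emph{The non-Lefschetz locus}, J. Algebra \textbf{505} (2018), 288--320; arXiv:1609.00952.

\bibitem[CSC98]{CSC}
D.~Cox, T.~Sederberg, and F.~Chen, \emph{The moving line ideal basis of planar rational curves}, Comput. Aided Geom. Design \textbf{15} (1998), 803--827.

\bibitem[Die96]{Diesel}
S.~J. Diesel, \emph{Irreducibility and dimension theorems for families of height $3$ Gorenstein algebras}, Pacific J. Math. \textbf{172} (1996), 365--397.

\bibitem[EN62]{EN}
J.~A. Eagon and D.~G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

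\bibitem[FFP21]{FFP}
G.~Failla, Z.~Flores, and C.~Peterson, \emph{On the weak Lefschetz property for vector bundles on $\PP^2$}, J. Algebra \textbf{568} (2021), 22--34.

\bibitem[Fr\"o85]{Froberg}
R.~Fr\"oberg, \emph{An inequality for Hilbert series of graded algebras}, Math. Scand. \textbf{56} (1985), 117--144.

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer-Verlag, Berlin, 1998.

\bibitem[HMNW03]{HMNW}
T.~Harima, J.~Migliore, U.~Nagel, and J.~Watanabe, \emph{The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra \textbf{262} (2003), 99--126.

\bibitem[Hul79]{Hulek}
K.~Hulek, \emph{Stable rank-$2$ vector bundles on $\PP_2$ with $c_1$ odd}, Math. Ann. \textbf{242} (1979), 241--266.

\bibitem[Iar13]{Iar}
A.~Iarrobino, \emph{Strata of vector spaces of forms in $k[x,y]$ and of rational curves in $\PP^k$}, arXiv:1306.1282.

\bibitem[MR88]{MR}
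R.~Maggioni and A.~Ragusa, \emph{The Hilbert function of generic plane sections of curves of $\PP^3$}, Invent. Math. \textbf{91} (1988), 253--258.

\bibitem[Mar24]{Mar}
E.~Marangone, \emph{The non-Lefschetz locus of conics}, arXiv:2404.16238.

\bibitem[Sta80]{Stanley}
R.~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\end{thebibliography}

\end{document}
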